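\documentclass[reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\pa}{\partial}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Cyl}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\nin}[1]{\|#1\|_{\mathrm{in}}}
\newcommand{\nbd}[1]{\|#1\|_{\mathrm{bd}}}
\newcommand{\ap}[1]{\langle #1\rangle}
\let\div\relax
\DeclareMathOperator{\div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\title[A short proof of Ginsberg's breakdown criterion]{A short proof of Ginsberg's breakdown criterion for the Euler equations with free surface boundary}
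\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ginsberg's continuation criterion for an incompressible liquid with a free surface, in $H^s$ for every real $s>3$. The energy is built from finite differences along straight lines that are almost tangent to the surface, and its nonlinear error terms are estimated pointwise. The proof needs no Green's function, no estimate for higher derivatives of $D_tp$, and no induction on $s$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\D_t\subset\R^3$ be a bounded connected region filled by a liquid with velocity $u$ and pressure $p$. With $D_t=\pa_t+u\cdot\nabla$, the motion is governed by
\begin{gather}
 D_tu=-\nabla p,\qquad \div u=0\qquad\text{in }\D_t, \label{euler}\\
 p=0\ \text{ on }\pa\D_t,\qquad D_t\ \text{ is tangent to }\ \textstyle\bigcup_t\{t\}\times\pa\D_t. \label{bc}
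\end{gather}
We write $\omega=\curl u$ and let $N$ be the outer unit normal. We always impose the Taylor sign condition
\begin{equation}\label{taylor}
 -\nabla_Np>0\qquad\text{on }\pa\D_t,
\end{equation}
without which the problem can be ill-posed \cite{Eb}.

For flows with vorticity, a priori bounds are due to Christodoulou and Lindblad \cite{CL}, and local existence to Lindblad \cite{Li} and to Coutand and Shkoller \cite{CS}. The model for all breakdown criteria is that of Beale, Kato and Majda \cite{BKM} in $\R^3$, which Ferrari \cite{Fe} carried over to fixed domains. Criteria for free surfaces were found by Wang, Zhang, Zhao and Zheng \cite{WZZZ} when the surface is a graph, and by Ginsberg \cite{Gi} for a bounded body. Ifrim, Pineau, Tataru and Taylor \cite{IPTT} later obtained an essentially scale invariant criterion, which asks much less of the surface, from a new family of elliptic estimates. For the problem with surface tension see \cite{LZ,HLY}.

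An \emph{$H^s$ solution} is a solution of \eqref{euler}--\eqref{taylor} for which $u(t)\in H^s(\D_t)$ and $\pa\D_t$ is a surface of class $H^s$, both continuously in time. In \cite{Gi} the regularity of the domain is written $\D_t\in H^{s+1/2}(\R^3)$. We read this as the regularity of a function of three variables describing the domain, so that the surface is $H^s$; this is the class that the energies of \cite{CL,Gi} measure. For $s>3$, ordinary elliptic regularity shows that $p(t)\in H^s(\D_t)$, and that $u$ and $\nabla p$ are $C^1$ in $(t,x)$ up to the boundary. We use these qualitative facts to justify computations.

Like every continuation criterion, ours presupposes a local existence theorem. The following is the only result on the Euler equations that we quote. A \emph{collar} is a small $C^{1,\ve}$ neighborhood of a fixed smooth closed surface.

\begin{theorem}[\cite{IPTT}]\label{lwp}
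Fix $s>5/2$ and a collar. Divergence free data $(u,\pa\D_0)\in H^s\times H^s$ that satisfy \eqref{taylor}, with $\pa\D_0$ in the collar, launch a unique $H^s$ solution. Its time of existence is bounded below in terms of the $H^s$ norms of the data and a lower bound in \eqref{taylor}.
\end{theorem}

Let $\theta$ be the second fundamental form of $\pa\D_t$. Let $\iota_0$ be the largest number for which $(x,\tau)\mapsto x+\tau N(x)$ is injective on $\pa\D_t\times(-\iota_0,\iota_0)$. We prove the following.

\begin{theorem}\label{main}
Let $s>3$ be real, and let $(u,\D)$ be an $H^s$ solution whose maximal time of existence $T^*$ is finite. Set
\begin{align*}
 \A(t)&=\|\omega\|_{L^\infty(\D_t)}+\|\nabla u\|_{L^\infty(\pa\D_t)},\\
 \K(t)&=\|\theta\|_{L^\infty(\pa\D_t)}+\iota_0^{-1}+\|(\nabla_Np)^{-1}\|_{L^\infty(\pa\D_t)}.
\end{align*}
Then either $\limsup_{t\nearrow T^*}\K(t)=\infty$, or
\begin{equation}\label{blowup}
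 \int_0^{T^*}\Big(\A(t)^2+\|\nabla_ND_tp\|_{L^\infty(\pa\D_t)}\Big)\,dt=\infty .
\end{equation}
In the second case $\A(t)+\|\nabla_ND_tp\|_{L^\infty(\pa\D_t)}$ is unbounded as $t\nearrow T^*$.
\end{theorem}

This contains \cite[Theorem 2]{Gi}. There $\A$ has a third nonnegative term, involving the Dirichlet-to-Neumann operator, which we do not need.

The proof in \cite{Gi} reworks the estimates of \cite{CL} at each integer order. It uses formulas for the tangential part of $\nabla^rp$, interpolation on the boundary, elliptic estimates for derivatives of $D_tp$, and bounds for the Green's function. We keep one idea from \cite{CL}: differentiate in Eulerian coordinates, in directions tangent to the surface. However, we replace derivatives by a single finite difference $\delta$, of order much larger than $s$, taken along a straight line. Since the curvature is bounded, a tangent step of length $\rho$ stays in the liquid once it is tilted inward by $O(\rho^2)$. The operator $\delta$ annihilates polynomials, so every error is bounded pointwise by the distance of $u$, $p$ or the surface from a polynomial. These distances characterize $H^s$ for all real $s$ at once.

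The other devices are familiar. Lemma \ref{compare} is a form of Alinhac's good unknown \cite{Al}. As in \cite{CS}, the quantity $D_tp$ enters only through the weight in the boundary energy. Proposition \ref{elliptic} is proved by a compactness argument of the kind used in \cite{Ca,Si}, and Section \ref{nonlinsec} uses the growth of $L^q$ norms in the manner of Yudovich \cite{Yu}.

Suppose from now on that both alternatives in Theorem \ref{main} fail. After moving the initial time forward, we have
\begin{equation}\label{hyp}
 \K(t)\le K\ \text{ on }[0,T^*),\qquad \int_0^{T^*}\B\,dt<\infty,\qquad\text{where }\ \B=1+\A^2+\|\nabla_ND_tp\|_{L^\infty(\pa\D_t)}.
\end{equation}
In Section \ref{geomsec} we choose $t_0<T^*$ and finitely many fixed coordinate systems in which, for $t_0\le t<T^*$, the boundary is covered by the graphs of functions $\eta_j(t,\cdot)$ on a disc $V$. Put
\begin{align*}
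 S(t)&=1+\|u\|_{H^s(\D_t)}+\textstyle\sum_j\|\eta_j\|_{H^s(V)},\\
 \Lambda(t)&=1+\|\nabla u\|_{L^\infty(\D_t)}+\|p\|_{C^{1,1/2}(\D_t)}+\|\nabla_ND_tp\|_{L^\infty(\pa\D_t)}.
\end{align*}
Constants implied by $\lesssim$ and $O(\cdot)$ may depend on $s$, on the bounds \eqref{hyp} and on the solution up to time $t_0$, but never on $t$. There are two ingredients, proved in Sections \ref{nonlinsec} and \ref{energysec} respectively:
\begin{gather}
 \Lambda\lesssim\B\log(2+S), \label{ing1}\\
 S(t)^2\lesssim S(t_0)^2+\int_{t_0}^t\Lambda S^2\,d\tau. \label{ing2}
\end{gather}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y(t)=3+\int_{t_0}^t\Lambda S^2\,d\tau$. Then $S^2\lesssim Y$ by \eqref{ing2}, and so $Y'\lesssim\B\,Y\log Y$ by \eqref{ing1}. Hence $\log\log Y$, and with it $S$, is bounded on $[t_0,T^*)$. The functions $\pa_t\eta_j$ are bounded by \eqref{kinematic} below, so $\pa\D_t$ converges in $C^2$ to an embedded $H^s$ surface as $t\nearrow T^*$. For $t$ near $T^*$ the boundaries therefore lie in one collar, with bounded $H^s$ norms and with $-\nabla_Np\ge1/K$. Theorem \ref{lwp}, applied at such a time, continues the solution past $T^*$. This is a contradiction. The last assertion follows from \eqref{blowup}, whose integrand is continuous on $[0,T^*)$.
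\end{proof}

\section{The free boundary and differences along tangent lines}\label{geomsec}

\subsection{The geometry of $\pa\D_t$}

\begin{lemma}\label{ode}
On $\pa\D_t$ we have $|u|+|\nabla p|\lesssim1$ and $|D_t\nabla p|\lesssim|\nabla u|+|\nabla_ND_tp|$.
\end{lemma}

\begin{proof}
We have $D_t\pa_ip=\pa_iD_tp-\pa_iu\cdot\nabla p$. Since $D_tp$ vanishes on the boundary, $|\nabla D_tp|=|\nabla_ND_tp|$ there. Gr\"onwall's inequality along boundary trajectories and \eqref{hyp} now bound $\nabla p$, and the estimate for $D_t\nabla p$ follows. Integrating $D_tu=-\nabla p$ bounds $u$.
\end{proof}

By the bounds on $\theta$ and $\iota_0$ there is a small $r=r(K)>0$ with the following property. Within distance $10r$ of any boundary point, $\D_t$ is the region under a graph over the tangent plane, with slope at most $1/10$ and bounded second derivatives. Also $N=-\nabla p/|\nabla p|$ and $|\nabla p|\ge1/K$ on the boundary, so Lemma \ref{ode} gives $|u|+|D_tN|\lesssim\B$ there. If $t_0$ is close enough to $T^*$, the position of each boundary particle and the normal at it thus change as little as we like during $[t_0,T^*)$.

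Consequently, finitely many orthonormal coordinate systems $x=(x',x_3)$ chosen at time $t_0$ serve for all $t\in[t_0,T^*)$. We index them by $1\le j\le J$ and write $\Cyl_j(R)=\{|x'|<R,\ |x_3|<R\}$. The cylinders $\Cyl_j(r)$ cover the $r/4$-neighborhood of $\pa\D_t$, and
\[
 \D_t\cap\Cyl_j(5r)=\{x\in\Cyl_j(5r):x_3<\eta_j(t,x')\},\qquad |\eta_j|\le r,\quad|\nabla\eta_j|\le1,\quad|\nabla^2\eta_j|\lesssim1.
\]
Let $V=\{|x'|<4r\}$. Fix time-independent cutoffs $\chi_j\in C_c^\infty(\Cyl_j(3r))$ equal to $1$ on $\Cyl_j(2r)$. Fix one more cutoff $\chi_0$, supported in $\D_t$ at a distance from $\pa\D_t$ that is bounded below. We choose it so that, for some $\rho_0>0$, every ball of radius $\rho_0$ centered in $\D_t$ lies in one of the sets $\{\chi_j=1\}$, $0\le j\le J$. We shall decrease $\rho_0$ finitely many times without comment, and we usually drop the index $j$.

In a boundary chart let $U(x')=u(x',\eta(x'))$, $\nu=(-\nabla\eta,1)$ and $b(x')=-\pa_3p(x',\eta(x'))$. On functions of $(t,x')$ along the boundary, $D_t=\pa_t+U'\cdot\nabla$, where $U=(U',U_3)$. By \eqref{bc}, \eqref{hyp} and Lemma \ref{ode},
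\begin{equation}\label{kinematic}
 \pa_t\eta=U\cdot\nu=O(1),\qquad 1\lesssim b\lesssim1,\qquad |D_tb|\lesssim\Lambda .
\end{equation}

\subsection{Two operators that annihilate polynomials}
Fix an integer $n>s$ and let $m=n^2+n+1$. Throughout, $h\in\R^2$ and $\rho=|h|<\rho_0$, and constants are independent of $h$. In a boundary chart define
\[
 \xi=\xi(t,x')=\big(h,\ h\cdot\nabla\eta(t,x')-M\rho^2\big),\qquad
 \delta f(x)=\sum_{k=0}^mc_kf(x+k\xi),\qquad c_k=(-1)^{m-k}\binom mk,
\]
where $M=m\sup|\nabla^2\eta|$, the supremum being over all times and charts. Then $|\xi|\le2\rho$, and Taylor's formula gives
\begin{equation}\label{depth}
 0\le\eta(x'+kh)-\eta(x')-k\xi_3\lesssim\rho^2,\qquad 0\le k\le m .
\end{equation}
So the points $x+k\xi$ lie in $\overline{\D_t}$ whenever $x\in\overline{\D_t}\cap\Cyl(4r)$. On functions of $x'$ alone, such as $\eta$ and $U$, the operator $\delta$ is the usual $m$-th difference with step $h$.

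The second operator will take the place of the vorticity estimate. Fix a smooth $\psi$ with integral $1$ and compact support in $\{|z|<1,\ z_3<-|z'|\}$. For $x\in\overline{\D_t}\cap\supp\chi_j$ let
\[
 Zf(x)=\int(\nabla^m\Delta\psi)(z)\,f(x+\rho z)\,dz,
\]
using any fixed coordinates when $j=0$. This too involves only values of $f$ in $\D_t$. Both $\delta$ and $Z$ annihilate polynomials of degree less than $m$.

\subsection{Polynomial approximation}
For $f$ defined on a domain $G$ and $x\in\overline G$, set
\[
 \osc_Rf(x)=\inf_P\,\sup|f-P|,\qquad
 \Osc_Rf(x)=\inf_P\big(\sup|f-P|+R\sup|\nabla(f-P)|\big).
\]
The suprema are over $G\cap B(x,R)$, and $P$ ranges over polynomials of degree at most $n$. We abbreviate
\[
 [f]=\Osc_{2m\rho}f(x)\quad(G=\D_t),\qquad [\eta]=\Osc_{2m\rho}\eta(x')\quad(G=V).
\]
For functions of $(h,x)$ we use the norms
\[
 \nin g^2=\int_{|h|<\rho_0}\int_{\D_t}|g|^2\,dx\,\frac{dh}{\rho^{2s+2}},\qquad
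 \nbd g^2=\int_{|h|<\rho_0}\int_{V}|g(h,x',\eta(x'))|^2\,dx'\,\frac{dh}{\rho^{2s+2}}.
\]
It is shown in Appendix \ref{app} that, for every $\ve>0$,
\begin{align}
 \nin{[f]}+\nbd{\rho^{1/2}[f]}&\lesssim\|f\|_{H^s(\D_t)},&
 \nbd{[\eta]}&\lesssim\|\eta\|_{H^s(V)},\label{upper}\\
 \nbd{\rho^{3/2}[f]}&\le\ve\|f\|_{H^s(\D_t)}+C_\ve\|f\|_{C^1(\D_t)},&
 \nbd{\rho[\eta]}&\le\ve\|\eta\|_{H^s(V)}+C_\ve.\label{gain}
\end{align}

With $x$ and $h$ fixed, let $\ap f_l$ be the uniform distance from $f$ to the polynomials of degree at most $l$. It is taken on $\D_t\cap B(x,2m\rho)$, or on $V\cap B(x',m\rho)$ for functions of two variables. Clearly
\begin{equation}\label{basic}
 |\delta f|+|Zf|\lesssim\ap f_{m-1},\qquad \ap f_n+\rho\ap{\nabla f}_n\lesssim[f].
\end{equation}
The only product estimate that we need is
\begin{equation}\label{product}
 \ap{fg}_{k+l}\le\ap f_k\sup|g|+2\ap g_l\sup|f|.
\end{equation}
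To see it, take best approximations $P,Q$ of $f,g$, write $fg-PQ=(f-P)g+P(g-Q)$, and note that $|P|\le2\sup|f|$.

The next lemma compares differences along the line with differences along the surface.

\begin{lemma}\label{compare}
Let $x=(x',\eta(x'))$, where $x'$ and $x'+mh$ lie in $V$. Let $B=B(x,2m\rho)$ and let $f$ be $C^1$ on $\overline{\D_t\cap B}$. Put $F(y')=f(y',\eta(y'))$ and $\mu=\sup_{\D_t\cap B}|\nabla f-\nabla f(x)|$. Then
\begin{align}
 \ap F_{n^2}&\lesssim[f]+(|\nabla f(x)|+\mu)[\eta],\label{comp1}\\
 \delta F&=\delta f+\pa_3f(x)\,\delta\eta+O\big(\rho[f]+\mu[\eta]\big).\label{comp2}
\end{align}
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be polynomials attaining $[f]$ and $[\eta]$. We have $|\nabla P-\nabla f(x)|\lesssim\mu+[f]/\rho$ on $\D_t\cap B$. This set contains a ball of radius comparable to $\rho$ and $P$ has bounded degree, so the same bound holds on the doubled ball $2B$. Also $|\eta-Q|\le[\eta]\lesssim\rho^2$, because $\nabla^2\eta$ is bounded. Hence, for $y'\in V$ with $|y'-x'|\le m\rho$,
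\begin{equation}\label{subst}
 P(y',\eta(y'))=P(y',Q(y'))+\pa_3f(x)(\eta-Q)(y')+O\big(\rho[f]+\mu[\eta]\big).
\end{equation}
The first term on the right is a polynomial of degree at most $n^2$, and \eqref{comp1} follows.

By \eqref{depth}, the point $x+k\xi$ lies $O(\rho^2)$ below the boundary point over $x'+kh$. The values of $f-P$ at these two points therefore differ by $O(\rho[f])$. Since $\delta P=0$, we get $\delta F-\delta f=\delta\big(P(\cdot,\eta)\big)+O(\rho[f])$. Applying $\delta$ to \eqref{subst} gives \eqref{comp2}.
\end{proof}

\section{An elliptic estimate}

The following linear estimate serves for both $u$ and $p$. Its constant involves only two derivatives of the boundary.

\begin{prop}\label{elliptic}
For $t_0\le t<T^*$ and $f\in H^s(\D_t)$,
\[
 \|f\|_{H^s(\D_t)}\lesssim\|f\|_{L^\infty(\D_t)}+\sum_{j\ge0}\nin{\chi_jZf}+\sum_{j\ge1}\nbd{\rho^{1/2}\chi_j\delta f}.
\]
\end{prop}

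\begin{proof}
For $x\in\D_t$ and $R<\rho_0$, choose $j$ with $\chi_j=1$ on $B=B(x,R)$ and set
\[
 T_Rf(x)^2=R^{-5}\int_{|h|<R}\Big(\int_{\D_t\cap B}|Zf|^2\,dy+R\int_{\pa\D_t\cap B}|\delta f|^2\,dy'\Big)\,dh.
\]
The boundary integral is absent if $j=0$. We claim that there is $C_0=C_0(n)$ with the following property. For each $\kappa\in(0,1/8)$ there are $R_\kappa,C_\kappa>0$, independent of $t$, $x$ and $f$, such that
\begin{equation}\label{decay}
 \osc_{\kappa R}f(x)\le C_0\kappa^{n+1}\Osc_Rf(x)+C_\kappa T_Rf(x)\qquad\text{for }R<R_\kappa .
\end{equation}

Suppose that for some $\kappa$ this fails along a sequence with $R\to0$ and $C_\kappa\to\infty$. We may assume that $j$ is fixed. No term in \eqref{decay} changes when a polynomial of degree at most $n$ is subtracted from $f$. Subtract the one attaining $\Osc_Rf(x)$, divide by $\Osc_Rf(x)$, and dilate $B$ to the unit ball $B_1$. We obtain functions $f_i$ on the dilated domains such that
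\[
 |f_i|+|\nabla f_i|\le1\ \text{ in }B_1,\qquad \osc_\kappa f_i(0)>C_0\kappa^{n+1},\qquad T_1f_i(0)\to0,
\]
where $T_1$ is formed with the dilated operators.

The curvature of the dilated boundaries tends to zero. Along a subsequence, the domains therefore converge in $B_1$, in the $C^1$ sense, to a set $H$ which is a half-space or $\R^3$, with $0\in\overline H$. The dilated steps $\xi$ converge to the vector tangent to $\pa H$ with horizontal part $h$. Extend the $f_i$ from their domains to all of $B_{3/4}$ as uniformly Lipschitz functions. A further subsequence converges uniformly to a function $f$, and for all small $h$,
\[
 Zf=0\ \text{ on }H\cap B_{1/2},\qquad \delta f=0\ \text{ on }\pa H\cap B_{1/2}.
\]
Divide these by $\rho^{m+2}$ and $\rho^m$ respectively, and let $\rho\to0$. In the sense of distributions, all derivatives of order $m$ of $\Delta f$ and of $f|_{\pa H}$ vanish in $B_{1/2}$. So both are polynomials of degree less than $m$ there.

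Since $|f|\le1$, the coefficients of $\Delta f$ are bounded in terms of $n$, as one sees by testing in a ball of fixed size in $H\cap B_{1/2}$. If $\pa H$ meets $B_{1/4}$, the same holds for $f|_{\pa H}$. The classical estimates for the Laplacian, in the interior or at a flat boundary, now bound $\nabla^{n+1}f$ on $H\cap B_{1/8}$ in terms of $n$ alone. By Taylor's formula and uniform convergence, $\limsup_i\osc_\kappa f_i(0)\le C_1(n)\kappa^{n+1}$. With $C_0=2C_1$ this is a contradiction, and \eqref{decay} is proved.

Square \eqref{decay} and integrate over $x\in\D_t$ and $R<R_\kappa$ against $R^{-2s-1}dR$. Using \eqref{A1} for the first term on the right and Fubini's theorem for the second, we find
\[
 \int_0^{\kappa R_\kappa}\|\osc_Rf\|_{L^2(\D_t)}^2\frac{dR}{R^{2s+1}}
 \le C\kappa^{2(n+1-s)}\|f\|_{H^s(\D_t)}^2
 +C'_\kappa\Big(\sum_{j\ge0}\nin{\chi_jZf}^2+\sum_{j\ge1}\nbd{\rho^{1/2}\chi_j\delta f}^2\Big).
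\]
The integral over $\kappa R_\kappa<R<1$ is at most $C'_\kappa\|f\|_{L^\infty}^2$. Now apply \eqref{A2}, and fix $\kappa$ so small that the term containing $\|f\|_{H^s}$ can be absorbed.
\end{proof}

\section{A nonlinear estimate}\label{nonlinsec}

The hypothesis controls $\nabla u$ on the boundary. This lets us extend $u$ and work in the whole space.

\begin{prop}\label{nonlinear}
We have
\[
 \|u\|_{L^\infty(\D_t)}\lesssim1,\qquad \|p\|_{C^{1,1/2}(\D_t)}\lesssim1+\A^2,\qquad \|\nabla u\|_{L^\infty(\D_t)}\lesssim(1+\A)\log(2+S).
\]
In particular \eqref{ing1} holds.
\end{prop}

\begin{proof}
Extend $u$ to a Lipschitz field $\bar u$ on $\R^3$ by
\[
 \bar u(y+\tau N(y))=(1-2K\tau)\,u(y),\qquad y\in\pa\D_t,\quad0\le\tau\le1/(2K),
\]
and by zero farther out. In this shell $|\nabla\bar u|\lesssim1+\A$, by Lemma \ref{ode}. The volume of the shell is comparable to that of the corresponding inner shell, and $|\D_t|$ is constant. So $\div\bar u$ and $\curl\bar u$ are $O(1+\A)$ and are supported in a set of bounded measure. Now $\nabla\bar u$ is obtained from them by second order Riesz transforms, whose norm on $L^q(\R^3)$ is at most $Cq$ for $q\ge2$ \cite[Chapter II]{St}. Hence
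\begin{equation}\label{Lq}
 \|\nabla u\|_{L^q(\D_t)}\lesssim q(1+\A),\qquad 2\le q<\infty .
\end{equation}

Taking the divergence of \eqref{euler} gives
\begin{equation}\label{poisson}
 \Delta p=-\pa_iu_k\,\pa_ku_i .
\end{equation}
We use Morrey's inequality and the $W^{2,6}$ estimate for the Dirichlet problem in $C^{1,1}$ domains \cite[Theorem 9.13]{GT}. The lower order term in that estimate obeys $\|p\|_{L^6}\lesssim\|\nabla p\|_{L^2}\lesssim\|\Delta p\|_{L^6}$, so all constants depend only on $K$ and the volume. Thus
\[
 \|p\|_{C^{1,1/2}}\lesssim\|p\|_{W^{2,6}}\lesssim\|\Delta p\|_{L^6}\lesssim\|\nabla u\|_{L^{12}}^2\lesssim1+\A^2 .
\]
The right side is integrable in time, so $D_tu=-\nabla p$ shows that $u$ is bounded.

Finally, compare $\nabla u(x)$ with its mean over $\D_t\cap B(x,R)$, where $R\le1$. By \eqref{Lq} and the embedding $H^3\subset C^{1,1/2}$,
\[
 |\nabla u(x)|\lesssim R^{-3/q}q(1+\A)+R^{1/2}S .
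\]
Take $R=(2+S)^{-2}$ and $q=2\log(2+S)$, so that $R^{-3/q}=e^3$.
\end{proof}

\section{Energy estimates}\label{energysec}

Our energy is
\[
 \E(t)=\sum_{j\ge0}\nin{\chi_jZu}^2+\sum_{j\ge1}\Big(\nin{\chi_j\delta u}^2+\nbd{\chi_j\sqrt b\,\delta\eta}^2\Big).
\]

\begin{prop}\label{energy}
For $t_0\le t<T^*$ we have $S^2\lesssim1+\E\lesssim S^2$ and
\begin{equation}\label{growth}
 \E(t)\le\E(t_0)+C\int_{t_0}^t\Lambda S^2\,d\tau .
\end{equation}
In particular \eqref{ing2} holds.
\end{prop}

We first check that the energy controls the solution.

\begin{lemma}\label{coercive}
We have $S^2\lesssim1+\E\lesssim S^2$.
\end{lemma}

\begin{proof}
The second inequality follows from \eqref{basic} and \eqref{upper}. For the first, integrate $\pa_3(\chi^2|\delta u|^2)$ along vertical lines. Since $\xi$ does not depend on $x_3$, we have $|\delta u|+\rho|\pa_3\delta u|\lesssim[u]$, and therefore
\[
 \nbd{\rho^{1/2}\chi\,\delta u}^2\lesssim\nin{\chi\,\delta u}\nin{[u]}\lesssim\E^{1/2}\|u\|_{H^s}.
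\]
As $u$ is bounded, Proposition \ref{elliptic} and Young's inequality give $\|u\|_{H^s}^2\lesssim1+\E$.

Over the disc $V'=\{|x'|<2r\}$ we have $\chi_i=1$ on the boundary, so \eqref{A3} gives $\|\eta_i\|_{H^s(V')}^2\lesssim1+\E$ for every $i$. It remains to pass from $V'$ to $V$. Let $x$ be a point as in Lemma \ref{compare}, in chart $j$. It lies in some $\Cyl_i(r)$, whose coordinates we call $\tilde y$. The function $f(y)=\eta_i(\tilde y')-\tilde y_3$ vanishes on the boundary near $x$. Its gradient at $x$ is normal and has length at least $1$, so $|\pa_3f(x)|\ge1/2$ in chart $j$. Moreover $\mu\lesssim\rho$ and $[f]\le\Osc_{2m\rho}\eta_i(\tilde x')$, where only values of $\eta_i$ in $V'$ are involved. Thus \eqref{comp2} yields
\[
 |\delta\eta_j(x')|\lesssim\Osc_{2m\rho}\eta_i(\tilde x')+\rho[\eta_j].
\]
The measures $dx'$ and $d\tilde x'$ are both comparable to surface measure. By \eqref{A3} and \eqref{A1},
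\[
 \|\eta_j\|_{H^s(V)}\lesssim1+\sum_i\|\eta_i\|_{H^s(V')}+\nbd{\rho[\eta_j]},
\]
and \eqref{gain} absorbs the last term.
\end{proof}

Next we apply $Z$ and $\delta$ to the equations.

\begin{lemma}\label{pointwise}
On $\D_t\cap\supp\chi_j$ we have
\begin{equation}\label{eqZ}
 |Zp|\lesssim\Lambda\rho[u],\qquad |D_tZu|\lesssim\Lambda[u].
\end{equation}
If $j\ge1$, then also
\begin{equation}\label{eqin}
 |D_t\delta u+\nabla\delta p|\lesssim\Lambda[u]+[p],\qquad|\div\delta u|\lesssim[u],
\end{equation}
and on $\pa\D_t\cap\supp\chi_j$,
\begin{equation}\label{eqbd}
 |\delta p-b\,\delta\eta|\lesssim\rho[p]+\Lambda\rho^{1/2}[\eta],\qquad
 |D_t\delta\eta-\delta u\cdot\nu|\lesssim\rho[u]+\Lambda[\eta].
\end{equation}
\end{lemma}

\begin{proof}
Fix $x$ and put $w(y)=(u(x)-u(y))\cdot\nabla u(y)$. The first factor of $w$ is $O(\Lambda\rho)$ on $\D_t\cap B(x,2m\rho)$. So \eqref{basic}, \eqref{product} and \eqref{poisson} give
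\[
 \ap w_{2n}\lesssim\Lambda[u],\qquad \rho\ap{\Delta p}_{2n}\lesssim\Lambda[u].
\]
Moving the Laplacian from $\psi$ to $p$ shows that $|Zp|+\rho|Z\nabla p|\lesssim\rho^2\ap{\Delta p}_{2n}$. Since $D_tZu=-Z\nabla p+Zw$ by \eqref{euler}, this proves \eqref{eqZ}.

Let $\delta'f=\sum_kkc_k\,\pa_3f(x+k\xi)$. The weights $kc_k$ annihilate polynomials in $k$ of degree less than $m-1$, so $|\delta'f|\lesssim[f]/\rho$. The chain rule and \eqref{euler} give
\[
 \pa_i\delta f=\delta\pa_if+(\pa_i\xi_3)\,\delta'f,\qquad
 D_t\delta u=-\delta\nabla p+\delta w+(D_t\xi_3)\,\delta'u .
\]
Here $|\nabla\xi_3|\lesssim\rho$. Also $|D_t\xi_3|\lesssim\Lambda\rho$, because $u$ is bounded and $\pa_t\nabla\eta=\nabla(U\cdot\nu)=O(\Lambda)$. This proves \eqref{eqin}.

The first bound in \eqref{eqbd} is \eqref{comp2} for $f=p$, where $F=0$ and $\mu\lesssim\Lambda\rho^{1/2}$. For the second, apply $\delta$ to $\pa_t\eta=U_3-U'\cdot\nabla\eta$ and rearrange:
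\[
 D_t\delta\eta=\delta U\cdot\nu-\delta\Big(\big(U'-U'(x')\big)\cdot\big(\nabla\eta-\nabla\eta(x')\big)\Big).
\]
Lemma \ref{compare} for $f=u$, with $\mu\lesssim\Lambda$, gives
\[
 \delta U=\delta u+O\big(\rho[u]+\Lambda[\eta]\big),\qquad\ap U_{n^2}\lesssim[u]+\Lambda[\eta].
\]
The two factors in the product above are $O(\Lambda\rho)$ and $O(\rho)$, and $\ap{\nabla\eta}_n\lesssim[\eta]/\rho$. Since $n^2+n<m$, \eqref{basic} and \eqref{product} bound its difference by $O(\rho[u]+\Lambda[\eta])$.
\end{proof}

\begin{lemma}\label{pressure}
We have $\|p\|_{H^s(\D_t)}\lesssim\Lambda S$.
\end{lemma}

\begin{proof}
By Lemma \ref{pointwise}, $|Zp|\lesssim\Lambda[u]$, and $|\delta p|\lesssim\Lambda[\eta]+\rho[p]$ on the boundary. Proposition \ref{elliptic} and \eqref{upper} give
\[
 \|p\|_{H^s(\D_t)}\lesssim\Lambda S+\sum_{j\ge1}\nbd{\rho^{3/2}[p]},
\]
and \eqref{gain} absorbs the sum.
\end{proof}

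\begin{proof}[Proof of Proposition \ref{energy}]
Only \eqref{growth} remains. Fix $h$ and a chart. The functions $Zu$, $\delta u$, $\delta p$, $\delta\eta$ and $b$ are $C^1$, so the following computations need no regularization. We have $D_t\chi=O(1)$, and the flow preserves volume. By \eqref{eqZ},
\[
 \frac d{dt}\int_{\D_t}\chi^2|Zu|^2\,dx\lesssim\Lambda\int_{\D_t}[u]^2\,dx .
\]
For $j\ge1$, use \eqref{eqin} and integrate by parts, noting that $N\,dS=\nu\,dx'$:
\[
 \frac12\frac d{dt}\int_{\D_t}\chi^2|\delta u|^2\,dx=-\int_V\chi^2\,\delta p\;\delta u\cdot\nu\,dx'+O\Big(\int_{\D_t}\big(\Lambda[u]+[p]\big)[u]\,dx\Big).
\]
By \eqref{kinematic} and the bound $|\nabla U|\lesssim\Lambda$,
\[
 \frac12\frac d{dt}\int_V\chi^2b\,(\delta\eta)^2\,dx'=\int_V\chi^2\,b\,\delta\eta\;D_t\delta\eta\,dx'+O\Big(\Lambda\int_V[\eta]^2\,dx'\Big).
\]
When we add these two identities, the main boundary terms cancel. Indeed, by \eqref{eqbd},
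\begin{align*}
 \big|b\,\delta\eta\,D_t\delta\eta-\delta p\;\delta u\cdot\nu\big|
 &\le|b\,\delta\eta|\,|D_t\delta\eta-\delta u\cdot\nu|+|b\,\delta\eta-\delta p|\,|\delta u\cdot\nu|\\
 &\lesssim\Lambda[\eta]^2+\Lambda[\eta]\cdot\rho^{1/2}[u]+\rho^{1/2}[p]\cdot\rho^{1/2}[u].
\end{align*}
Now integrate in time, integrate against $\rho^{-2s-2}dh$, and sum over the charts. By the Cauchy--Schwarz inequality and \eqref{upper}, the errors at each time total $O(\Lambda S^2+\|p\|_{H^s}S)$. This is $O(\Lambda S^2)$ by Lemma \ref{pressure}, which proves \eqref{growth}.
\end{proof}

\appendix
\section{Sobolev estimates}\label{app}

We give $H^s(G)$ the quotient norm of restrictions from $H^s(\R^d)$. Recall that $3<s<n<m$.

\begin{lemma}
Let $G\subset\R^d$ be $\D_t$ or one of the discs $V$, $V'$, and let $f\in H^s(G)$. Then
\begin{gather}
 \int_0^\infty\|\Osc_Rf\|_{L^2(G)}^2\frac{dR}{R^{2s+1}}\lesssim\|f\|_{H^s(G)}^2,\label{A1}\\
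 \|f\|_{H^s(G)}^2\lesssim\|f\|_{L^2(G)}^2+\int_0^1\|\osc_Rf\|_{L^2(G)}^2\frac{dR}{R^{2s+1}}.\label{A2}
\end{gather}
If $G$ is a disc, then also
\begin{equation}\label{A3}
 \|f\|_{H^s(G)}^2\lesssim\|f\|_{L^2(G)}^2+\int_{|h|<\rho_0}\int_{\{x'\,:\,x',\,x'+mh\in G\}}|\delta f|^2\,dx'\,\frac{dh}{\rho^{2s+2}}.
\end{equation}
\end{lemma}

\begin{proof}
Inequalities \eqref{A2} and \eqref{A3} are the standard descriptions of $H^s=B^s_{2,2}$ by local polynomial approximation and by differences. The first is contained in \cite[Theorem 1.6]{Sh}. Its constant depends only on $s$, $n$ and a lower bound for $R^{-d}|G\cap B(x,R)|$ over $x\in G$ and $R\le1$, so it is uniform in $t$. For the second see \cite[Theorem 1.118]{Tr}; the steps $|h|\ge\rho_0$ contribute only $O(\|f\|_{L^2}^2)$.

To prove \eqref{A1}, extend $f$ to $\R^d$. For $3\le l\le n+1$, the Sobolev and Poincar\'e inequalities on a ball give
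\[
 (\Osc_Rg(x))^2\lesssim R^{2l-d}\int_{B(x,R)}|\nabla^lg|^2 .
\]
Split $f$ at frequency $1/R$. Use $l=n+1$ for the low frequencies and $l=3$ for the high ones, and integrate in $x$:
\[
 \|\Osc_Rf\|_{L^2(G)}^2\lesssim\int\min\big\{(R|\zeta|)^{2n+2},(R|\zeta|)^6\big\}\,|\hat f(\zeta)|^2\,d\zeta .
\]
Integrating against $R^{-2s-1}dR$ gives \eqref{A1}.
\end{proof}

\begin{proof}[Proof of \eqref{upper} and \eqref{gain}]
The bounds for $\nin{[f]}$ and $\nbd{[\eta]}$ are \eqref{A1}, with polar coordinates in $h$. If $x$ is a boundary point over $V$ and $0<\tau<\rho$, then
\[
 [f](x)\le\Osc_{(2m+1)\rho}f(x',x_3-\tau).
\]
Squaring and integrating over $\tau$ and $x'$ gives
\[
 \rho\int_V[f]^2\,dx'\le\|\Osc_{(2m+1)\rho}f\|_{L^2(\D_t)}^2,
\]
which completes the proof of \eqref{upper}. For \eqref{gain}, use \eqref{upper} where $\rho$ is less than a small multiple of $\ve$. Elsewhere use $[f]\lesssim\|f\|_{C^1}$ and $[\eta]\lesssim1$.
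\end{proof}

\end{document}
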